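\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}

\title[Lines tangent to infinitely many quadrics]{Infinitely many lines tangent to\\ infinitely many quadrics in $\P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When is every line in an infinite family of lines in $\P^3$ tangent to every member of an infinite family of smooth quadrics? We show that this happens in five ways. Two are elementary, two involve ruled surfaces of degree four, and the last is a single exceptional family of quadrics inscribed in a quintic scroll. As a consequence, we determine the curves of common tangents to any arrangement of more than $92$ smooth quadrics, with no hypothesis on their mutual position.
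\end{abstract}

\maketitle

\section*{Introduction}

Four general quadrics in complex projective space $\P^3$ have $32$ common tangent lines, while special arrangements have infinitely many. Megyesi, Sottile, and Theobald~\cite{MST} found an unexpected source of such arrangements. The lines that meet two skew lines and are tangent to one general quadric are tangent to infinitely many other quadrics, and these fill out $12$ conics in the $\P^9$ of quadrics. Their examples thus contain arbitrarily many quadrics. We determine all examples with this property, without assuming that the tangents meet any fixed line.

By a \emph{curve of lines} we mean an irreducible curve $C$ in the Grassmannian $\G\subset\P^5$ of lines in $\P^3$. A smooth quadric is \emph{inscribed} in $C$ if it is tangent to every line of $C$, and $\calI(C)$ is the variety of inscribed smooth quadrics. A \emph{linear congruence} is an irreducible quadric surface cut from $\G$ by a $3$-plane. It consists of the transversals to two skew lines or is a limit of such, and a one-parameter group of projective transformations fixes each of its lines (see Section~\ref{S:pluecker}).

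\begin{thm}\label{T:main}
Let $C$ be a curve of lines, and let $\calF$ be an irreducible component of $\calI(C)$ of positive dimension. Then, up to a projective transformation, one of the following holds.
\begin{enumerate}
\item The lines of $C$ are tangent to the general quadric in $\calF$ at points of a plane section. If $\deg C\geq4$, these points do not depend on the quadric.

\item $C$ consists of the tangent lines to a twisted cubic or to an irreducible quartic intersection of two quadrics, and $\calF$ consists of the smooth quadrics containing that curve; or $(C,\calF)$ is projectively dual to such a pair.

\item $C$ is a quartic curve cut from a linear congruence by a quadric, and $\calF$ is the closure in $\calI(C)$ of an orbit of the group of the congruence.

\item $C$ is the closure of the set of lines
\[
   y=b,\qquad z=2ax-a^2+b^2
\]
in $\C^3$, where $(a,b)$ lies on an irreducible conic $\kappa a^2+2a\mu(b)+\nu(b)=0$, and $\calF$ is the curve of paraboloids
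\[
  (1-t\kappa)(z-y^2)\ =\ \bigl((1-t\kappa)x-t\mu(y)\bigr)^2-t\nu(y).
\]

\item $C$ is the rational normal quintic whose general line is spanned by $(4,s,2s^2,0)$ and $(-1,-s,s^2,s^4)$, and $\calF$ consists of the quadrics
\[
  4t^3(X_1^2+X_0X_2)+9t^2(X_2^2+X_0X_3)+36tX_2X_3+36X_3^2\ =\ 0,\qquad t\neq0.
\]
\end{enumerate}
All five cases occur.
\end{thm}

The lines in case (5) have no common transversal, and they satisfy no linear equation in Pl\"ucker coordinates. This case has no moduli, and it is visible over $\R$: for $t>0$ its quadrics are projectively equivalent to spheres.

We prove Theorem~\ref{T:main} by differentiating the condition of tangency along $\calF$. When the degree of $C$ is large compared to that of the curve of contact, an inscribed quadric must contain many lines of $C$. The derivative shows that a moving quadric can contain very few. No computer calculation is needed.

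If we ask only which curves of lines appear, the list is shorter.

\begin{thm}\label{T:curves}
A curve of lines $C$ has infinitely many inscribed smooth quadrics if and only if one of the following holds.
\begin{enumerate}
\item[(a)] Its lines are tangent to some smooth quadric at points of a plane section.
\item[(b)] It is one of the curves in Theorem~\ref{T:main}(2).
\item[(c)] It is a curve of bidegree $(2,2)$ in the surface $\ell_1\times\ell_2$ of transversals to two skew lines $\ell_1,\ell_2$.
\item[(d)] It is projectively equivalent to one of the curves in Theorem~\ref{T:main}(4).
\end{enumerate}
Every other curve of lines has at most $92$ inscribed smooth quadrics.
\end{thm}

Interest in these questions comes from computational geometry. Algorithms for visibility and for line transversals work with the lines tangent to four objects, and so must account for arrangements in which these lines are not isolated; see the survey~\cite{ST}. Such arrangements have been classified for four unit spheres~\cite{MPT}, for two lines and two spheres~\cite{MST}, for one line and three spheres~\cite{MS}, and for four spheres with infinitely many real tangents~\cite{BGLP2}.

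For arbitrary quadrics, the closest earlier work is that of Borcea, Goaoc, Lazard, and Petitjean~\cite{BGLP1}. They study quadrics tangent along conics to one quadric surface, which belong to case (1), and they note the examples given by a common curve and their duals, as in case (2). The $12$ conics of~\cite{MST} are the general instance of case (3). Ruled surfaces of degrees four and five are a classical subject~\cite{Edge}, but we know of no earlier appearance of the family (5), or of a classification of this kind.

Theorem~\ref{T:curves} identifies every curve of common tangents to $n\geq 93$ smooth quadrics (Theorem~\ref{T:many}). We do not obtain a complete classification for $4\leq n\leq92$. What remains there are the curves of lines with only finitely many inscribed quadrics.

Section~\ref{S:pluecker} sets up Pl\"ucker coordinates adapted to a quadric. Section~\ref{S:moving} studies the lines tangent to a moving quadric. Section~\ref{S:proof} contains the classification, and Section~\ref{S:examples} constructs the five families, which completes the proof of Theorem~\ref{T:main}. In Section~\ref{S:many} we prove Theorem~\ref{T:curves} and return to finite arrangements.

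\section{Pl\"ucker coordinates}\label{S:pluecker}

We work over $\C$. The material in this section is classical; see~\cite{HP,PW}. The line spanned by $y,z\in\C^4$ has Pl\"ucker coordinates $p_{ij}=y_iz_j-y_jz_i$, and $\G$ is the zero set of the quadratic form
\[
  \Omega\ =\ p_{01}p_{23}-p_{02}p_{13}+p_{03}p_{12}.
\]
Every element of $SO(\Omega)$ is induced by a projective transformation of $\P^3$.

A line $\ell$ is \emph{tangent} to a smooth quadric $Q$ if the restriction of $Q$ to $\ell$ has a double root or vanishes identically. In Pl\"ucker coordinates this reads $p^{\mathrm T}(\wedge^2Q)p=0$. We say that $\ell$ is tangent \emph{at} $x\in Q$ if $x\in\ell\subset T_xQ$. Tangency is preserved by projective duality.

In suitable coordinates $Q$ is $X_0X_3-X_1X_2=0$. It is identified with $\P^1\times\P^1$ through $x=(1,u,v,uv)$. M\"obius transformations of $u$ and of $v$, and the exchange of $u$ and $v$, are induced by projective transformations preserving $Q$. Put
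\[
  A=\bigl(p_{02},\ \tfrac12(p_{03}+p_{12}),\ p_{13}\bigr),\qquad
  B=\bigl(p_{01},\ \tfrac12(p_{03}-p_{12}),\ p_{23}\bigr).
\]
Then
\begin{equation}\label{E:split}
  \Omega\ =\ (A_1^2-A_0A_2)-(B_1^2-B_0B_2).
\end{equation}
A line tangent at $x$ is spanned by $x$ and a vector
\[
  D\ =\ \beta\,\partial_ux+\alpha\,\partial_vx\ =\ (0,\beta,\alpha,\alpha u+\beta v).
\]
For this line,
\begin{equation}\label{E:AB}
  A=\alpha(1,u,u^2),\qquad B=\beta(1,v,v^2),\qquad Q(x+\eta D)=-\alpha\beta\eta^2 .
\end{equation}
Thus the tangent lines to $Q$ are the points of $\P^5$ at which both terms of~\eqref{E:split} vanish. A tangent line lies on $Q$ exactly when $\alpha\beta=0$. If $\beta=0$, it is the line of $Q$ through $x$ on which $u$ is constant.

A linear congruence has the form $\G\cap\P(U)$, where $U$ has dimension $4$ and $\Omega|_U$ has rank $4$ or $3$. In either case $U^\perp$ contains a non-isotropic vector, and the reflection in that vector fixes $U$. So Witt's theorem shows that there is one congruence of each rank, up to projective transformation.

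In rank $4$, the congruence consists of the transversals to the lines $X_0=X_1=0$ and $X_2=X_3=0$, and its group is
\[
  X\ \longmapsto\ (X_0,X_1,tX_2,tX_3).
\]
In rank $3$ we may take $U=\{A_1=A_2=0\}$. The congruence then consists of the lines tangent to $Q$ at points of the line $u=0$, and its group is
\[
  X\ \longmapsto\ (X_0+tX_1,\,X_1,\,X_2+tX_3,\,X_3).
\]
In both cases the group fixes every line of the congruence, and its fixed points in $\P^3$ lie on at most two lines.

Let $C$ be a curve of lines with normalization $\widetilde C$, and write $\ell_s$ for the line given by $s\in\widetilde C$. Choose a local basis $y(s),z(s)$ of $\ell_s$, and let primes denote derivatives in a local parameter. The point $s$ is \emph{torsal} if $\det(y,z,y',z')$ vanishes there. This does not depend on the choices made. We call $C$ \emph{skew} if it has only finitely many torsal points.

We use three classical facts, for which see~\cite{Edge,HP,PW}. The third is part of Segre's classification of pencils of quadrics, the relevant symbols being $[1111]$, $[211]$, and $[31]$.

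\begin{prop}\label{P:classical}
\begin{enumerate}
\item[(i)] If $C$ is not skew, then its lines pass through a point, lie in a plane, or are the tangent lines to a non-planar curve.
\item[(ii)] An irreducible surface in $\P^3$ with two distinct lines through its general point is a plane or a smooth quadric.
\item[(iii)] If two quadrics in $\P^3$ meet in a reduced irreducible quartic curve, then their pencil contains a smooth quadric and at least two quadrics of rank $3$.
\end{enumerate}
\end{prop}

\section{Lines tangent to a moving quadric}\label{S:moving}

We first dispose of the curves that are not skew.

\begin{lemma}\label{L:developable}
If $C$ is not skew, then every component of $\calI(C)$ of positive dimension falls under case (1) or (2) of Theorem~\ref{T:main}.
\end{lemma}

\begin{proof}
Let $Q\in\calI(C)$, and suppose that the lines of $C$ pass through a point $w$. If $w\notin Q$, they are tangent at points of the polar plane of $w$, and $C$ is a conic. If $w\in Q$, they are tangent at $w$, and $C$ is a pencil. If the lines of $C$ lie in a plane, then so do their points of contact, and $\deg C\leq2$ by duality. All of these belong to case (1).

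By Proposition~\ref{P:classical}(i), we may now assume that $C$ consists of the tangent lines to a non-planar curve $\Gamma$. Suppose that $\Gamma\not\subset Q$, and parameterize $\Gamma$ locally by a vector $g(s)$ with $Q(g,g)=1$. Then $Q(g,g')=0$, so tangency gives $Q(g',g')=0$, and hence $Q(g',g'')=0$. The osculating plane of $\Gamma$ is therefore the tangent plane to $Q$ at $g'$. In other words, the dual quadric $Q^*$ contains the non-planar curve $\Gamma^*$ of osculating planes.

Conversely, $Q$ is inscribed if $\Gamma\subset Q$ or, dually, if $\Gamma^*\subset Q^*$. Each of these two conditions defines an irreducible or empty set of smooth quadrics. If that set has positive dimension, then $\Gamma$ or $\Gamma^*$ lies on two quadrics, and we are in case (2).
\end{proof}

Let $C$ be skew of degree $d$. At most one quadric contains all of its lines. Let $Q$ be an inscribed quadric that does not, and use the coordinates of Section~\ref{S:pluecker}. The point of contact defines a map
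\[
   x=(u,v)\ \colon\ \widetilde C\ \longrightarrow\ Q=\P^1\times\P^1 .
\]
It is not constant, as $C$ is skew. We call its image $\gamma$ the \emph{contact curve}, and write $d_u,d_v$ for the degrees of $u$ and $v$.

Near any point of $\widetilde C$, a change of coordinates makes $u$ and $v$ finite. Then~\eqref{E:AB} holds with holomorphic functions $\alpha,\beta$ having no common zero. The zeros of $\alpha$ are the common zeros of the three sections $A_i$ of the Pl\"ucker line bundle, and likewise for $\beta$. Counting with multiplicity over all of $\widetilde C$, we find that
\begin{equation}\label{E:count}
  \alpha\text{ has }d-2d_u\text{ zeros}\qquad\text{and}\qquad\beta\text{ has }d-2d_v\text{ zeros}.
\end{equation}
We also have
\begin{equation}\label{E:torsal}
  \det(x,D,x',D')\ =\ (\beta v'-\alpha u')(\beta v'+\alpha u').
\end{equation}
To check this, translate so that $u=v=0$ at the point in question. The four rows become $(1,0,0,0)$, $(0,\beta,\alpha,0)$, $(0,u',v',0)$, and $(0,\beta',\alpha',\alpha u'+\beta v')$. Since $C$ is skew, neither factor in~\eqref{E:torsal} vanishes identically.

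We now let the quadric move in a component $\calF$ of $\calI(C)$ of positive dimension. Let $T\subset\calF$ be a smooth dense open set that meets no other component and has no member containing all the lines of $C$. Write $Q_t$ for the quadric $t\in T$. We shrink $T$ in three steps.

First, the point of contact of $\ell_s$ with $Q_t$ is a rational function $x(s,t)$ on $\widetilde C\times T$. Its locus of indeterminacy has codimension at least two, so it does not dominate $T$. We may therefore assume that $x$ is a morphism. Locally we choose a basis $y(s),z(s)$ of $\ell_s$ with $x=y+\xi(s,t)z$, and then
\begin{equation}\label{E:square}
   Q_t(y+\eta z)\ =\ h(s,t)\,\bigl(\eta-\xi(s,t)\bigr)^2
\end{equation}
with $h$ holomorphic. For fixed $t$, the function $h$ equals $\alpha\beta$ up to a unit, by~\eqref{E:AB}.

Second, the zeros of $h$ form an algebraic hypersurface in $\widetilde C\times T$, possibly empty. We may assume that this hypersurface, with its reduced structure, is an unramified cover of $T$. Near each of its points,
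\begin{equation}\label{E:h}
   h\ =\ (\text{unit})\cdot\bigl(s-\sigma(t)\bigr)^m .
\end{equation}
We call the zero $\sigma(t)$ \emph{fixed} if $\sigma$ is constant, and \emph{moving} otherwise.

Third, there are only finitely many torsal points, so we may assume that no moving zero is torsal.

Fix $t\in T$ and a non-zero tangent vector to $T$ at $t$, and let a dot denote the derivative along this vector. The form $\dot Q$ is not a multiple of $Q=Q_t$. It therefore restricts to a non-zero form $F$ of bidegree $(2,2)$ on $Q$. Let $Z\subset Q$ be the divisor of $F$.

\begin{lemma}\label{L:key}
The curve $Z$ contains the contact curve $\gamma$, and locally on $\widetilde C$,
\begin{equation}\label{E:key}
   \beta F_u(x)+\alpha F_v(x)\ =\ (\text{unit})\cdot\alpha\beta\,\dot\xi .
\end{equation}
Let $s$ be a zero of $\alpha\beta$ such that $\ell_s$ is not a component of $Z$. Then $s$ is a simple moving zero, the map $x$ is an immersion at $s$, and $x(s)$ is a singular point of $Z$.
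\end{lemma}

\begin{proof}
Differentiating~\eqref{E:square} gives
\begin{equation}\label{E:dot}
   \dot Q(y+\eta z)\ =\ \dot h\,(\eta-\xi)^2-2h\dot\xi\,(\eta-\xi).
\end{equation}
This vanishes at $\eta=\xi$, so $\gamma\subset Z$. Its derivative in $\eta$ at that point is $-2h\dot\xi$. Up to a unit, this is the derivative of $F$ in the tangent direction $D$, which proves~\eqref{E:key}.

If the zero $s$ is multiple or fixed, then~\eqref{E:h} shows that $h=\dot h=0$ at $(s,t)$. By~\eqref{E:square} and~\eqref{E:dot}, both $Q$ and $\dot Q$ then vanish on $\ell_s$, contrary to the hypothesis. So $s$ is simple and moving, and in particular it is not torsal.

Say $\beta(s)=0$, so that $\alpha(s)\neq0$. Then $u'(s)\neq0$ by~\eqref{E:torsal}, and $F_v(x(s))=0$ by~\eqref{E:key}. Since $F$ vanishes on $\gamma$, we have $F_uu'+F_vv'=0$, and so $F_u(x(s))=0$ as well. The case $\alpha(s)=0$ is symmetric.
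\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

By Lemma~\ref{L:developable} we may assume that $C$ is skew. We keep the notation of Section~\ref{S:moving}. If $d\leq3$, then $d_u,d_v\leq1$ by~\eqref{E:count}. The contact curve is then a line or a conic, and we are in case (1). So assume that $d\geq4$.

Suppose that $x(s,t)$ does not depend on $t$. Then $\dot\xi=0$, and along $\gamma$ we have
\[
  \beta F_u+\alpha F_v\ =\ 0\ =\ u'F_u+v'F_v .
\]
The determinant $\beta v'-\alpha u'$ of these equations is not identically zero, so $Z$ is singular along $\gamma$. Thus the $(2,2)$-curve $Z$ contains $2\gamma$, and $\gamma$ is a line or a conic. This is again case (1).

From now on the point of contact depends on $t$, and we take $t$ general. Let $\Sigma$ be the surface swept out by the lines of $C$, and let
\[
  \widetilde\Sigma\ =\ \{(s,w)\in\widetilde C\times\P^3 : w\in\ell_s\}.
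\]
Since $C$ is skew and $d\geq4$, the surface $\Sigma$ is neither a plane nor a smooth quadric. By Proposition~\ref{P:classical}(ii), the map $\widetilde\Sigma\to\Sigma$ is birational.

The sections $s\mapsto(s,x(s,t))$ sweep out a dense subset of $\widetilde\Sigma$. Hence the general one maps birationally onto its image $\gamma$. This image is not a line, again by Proposition~\ref{P:classical}(ii). As $\gamma\subset Z$, we conclude, after exchanging $u$ and $v$ if necessary, that
\[
  (d_u,d_v)\ \in\ \{(1,1),\ (2,1),\ (2,2)\}.
\]

Two of the cases below end with the following observation.

\begin{lemma}\label{L:congruence}
Suppose that $d=4$, that $C$ has genus $1$ or is a singular rational curve, that $\calF$ is a curve, and that $\gamma$ is not planar. Then case (3) holds.
\end{lemma}

\begin{proof}
A quartic curve spanning $\P^4$ is smooth and rational, so $C$ spans at most a $3$-plane. If it spanned a plane, that plane would lie in $\G$. The lines of $C$ would then be concurrent or coplanar, and $C$ would not be skew. So $C$ spans a $3$-plane $\P(U)$.

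The form $\Omega|_U$ is non-zero and vanishes on the irreducible non-planar curve $C$, so its rank is at least $3$. Quadratic forms on $U$ restrict to a space of dimension at most $8$ on $C$. In genus $1$ this is Riemann--Roch. For a singular rational curve, the restrictions form a proper subspace of the binary forms of degree $8$. So $C$ lies on a second quadric in $\P(U)$, and it is the complete intersection of the two.

The group of the congruence is connected and fixes every line of $C$, so it preserves $\calF$. If it fixed $Q$, it would fix every point of $\gamma$, and $\gamma$ would be a line. Hence the orbit of $Q$ is dense in the curve $\calF$.
\end{proof}

\subsection{Contact along a conic or a twisted cubic}

Here $\gamma$ is smooth and $x$ is an isomorphism onto it. Write $F=GH$, where $G$ is the equation of $\gamma$. Along $\gamma$ the vector $(G_u,G_v)$ is a unit multiple of $(v',-u')$, so~\eqref{E:key} becomes
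\begin{equation}\label{E:residual}
   H(x)\,(\beta v'-\alpha u')\ =\ (\text{unit})\cdot\alpha\beta\,\dot\xi .
\end{equation}

Suppose that $(d_u,d_v)=(1,1)$. Since the point of contact moves and $t$ is general, we can choose the tangent vector so that $\dot\xi$ is not identically zero. Then $H(x)$ is not identically zero. As $H$ has bidegree $(1,1)$, it has two zeros on $\gamma$. Neither $u'$ nor $v'$ vanishes anywhere, so $\beta v'-\alpha u'$ is non-zero at every zero of $\alpha\beta$. Now~\eqref{E:count} and~\eqref{E:residual} give $2d-4\leq2$, a contradiction.

Suppose that $(d_u,d_v)=(2,1)$, and take any non-zero tangent vector. Then $H=0$ is a line $M=\{u=u_0\}$ of $Q$. It is the only line in $Z$, and it contains all singular points of $Z$. By Lemma~\ref{L:key}, every zero of $\alpha\beta$ lies in the fiber $u^{-1}(u_0)\subset\widetilde C$. By~\eqref{E:count}, $\alpha$ has $d-4$ zeros and $\beta$ has $d-2$. There are two possibilities.

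If the fiber has two points, then $u'$ and $v'$ are non-zero at both, and $H(x)$ has simple zeros there. By~\eqref{E:residual}, every zero of $\alpha\beta$ is simple. Thus $2d-6\leq2$, so $d=4$ and $\beta$ vanishes at both points. Both points give the line $M$, which is therefore a singular point of $C$.

If the fiber is a single point $s$, then $u'(s)=0$. Since $\beta$ vanishes at $s$, the function $\alpha$ has no zeros. So $d=4$ and $\beta$ has a double zero at $s$. By~\eqref{E:AB}, the map $\widetilde C\to\P^5$ is not an immersion at $s$, and again $M$ is a singular point of $C$.

In both cases $C$ is a singular rational quartic. It is not planar, as in the proof of Lemma~\ref{L:congruence}, so it has only one singular point. Hence $Z=\gamma+M$ is determined by $C$ and $Q$, whatever tangent vector was chosen. Since $Z$ determines the tangent vector up to a scalar, $\calF$ is a curve. Lemma~\ref{L:congruence} gives case (3).

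\subsection{Contact along a quartic}\label{S:quartic}

Let $(d_u,d_v)=(2,2)$. Then $Z=\gamma$ for every non-zero tangent vector, so $\calF$ is again a curve. The curve $\gamma$ is irreducible of arithmetic genus $1$. It is smooth, or it has a single node or cusp.

By~\eqref{E:count}, each of $\alpha$ and $\beta$ has $d-4$ zeros. As $Z$ contains no line, Lemma~\ref{L:key} applies to all of them. They are simple, and each is one of the two points of $\widetilde C$ over a node of $\gamma$. Hence either $d=4$, or else $d=5$, the curve $\gamma$ is nodal, and $\alpha$ and $\beta$ vanish on its two different branches.

If $\gamma$ is smooth, then $d=4$ and $C$ has genus $1$, so Lemma~\ref{L:congruence} gives case (3).

Suppose that $\gamma$ is singular, and move the singular point to $(u,v)=(\infty,\infty)$. Each of the lines $u=\infty$ and $v=\infty$ meets $\gamma$ only there. So the rational functions $u$ and $v$ on $\widetilde C$ have the same polar divisor $E$, of degree $2$. By~\eqref{E:AB}, the divisors of $A_0$ and $B_0$ are $2E+\operatorname{div}\alpha$ and $2E+\operatorname{div}\beta$. The direction of $\ell_s$ in the $(u,v)$-plane is therefore $(f(s),1)$, where
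\begin{equation}\label{E:slope}
   f=B_0/A_0\qquad\text{satisfies}\qquad
   \operatorname{div}f=\operatorname{div}\beta-\operatorname{div}\alpha .
\end{equation}

Let $d=4$. Then $f$ is constant, and rescaling $u$ makes $f=1$. Since $\gamma$ is singular at $(\infty,\infty)$, its equation has no terms $u^2v^2$, $u^2v$, or $uv^2$. So it is an irreducible conic in the affine $(u,v)$-plane.

In the chart $X_0=1$, introduce affine coordinates $(x,y,z)$ by $X_1=x+iy$, $X_2=x-iy$, and $X_3=z$. Then $Q$ is the paraboloid $z=x^2+y^2$, and $f=1$ says that $y$ is constant on each line of $C$. The tangent line of this kind over the point $(a,b)$ is $y=b$, $z=2ax-a^2+b^2$. So $C$ is as in case (4).

We check in Section~\ref{S:examples} that the paraboloids of case (4) form a curve in $\calI(C)$ through $Q$. Since $\calF$ is a curve and is the only component through $Q$, it is this curve.

\subsection{The quintic}\label{S:quintic}

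Let $d=5$. Choose a coordinate $s$ on $\widetilde C=\P^1$ so that $\beta$ vanishes at $0$ and $\alpha$ at $\infty$. Then $u$ and $v$ have simple poles at $0$ and $\infty$, and $f$ is a multiple of $s$ by~\eqref{E:slope}. Translate $u$ and $v$, rescale $s$ and $v$, and finally rescale $u$. This brings them to the form
\begin{equation}\label{E:normal}
   u\ =\ as+\frac cs,\qquad v\ =\ s+\frac1s,\qquad f\ =\ s .
\end{equation}
Here $ac\neq0$. Also $a\neq c$, since otherwise $u=av$ and $\gamma$ would be a conic.

Put $P(s)=s^3-as^2-s+c$. Then
\[
   fv'-u'\ =\ \frac{P(s)}{s^2},\qquad fv'+u'\ =\ -\frac{P(-s)}{s^2}.
\]
The points $0$ and $\infty$ are moving zeros, so they are not torsal. By~\eqref{E:torsal}, the torsal points of $\widetilde C$ are exactly the roots of $P(s)P(-s)$. In particular, the set of torsal points is preserved by the involution of $\widetilde C$ whose fixed points are the two zeros of $\alpha\beta$.

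This holds for every general $t$. The set of torsal points does not depend on $t$, while the zeros of $\alpha\beta$ move. So infinitely many automorphisms of $\P^1$ preserve this finite set, and it has at most two elements. Therefore, for some $r\neq0$,
\[
   P=(s-r)^2(s+r)\qquad\text{or}\qquad P=(s-r)^3 .
\]
In the first case, comparing coefficients gives $r^2=1$ and $a=c=r$, which was excluded. In the second,
\[
   r^2=-\tfrac13,\qquad a=3r,\qquad c=\tfrac13r .
\]
The substitution $(s,u,v)\mapsto(-s,u,-v)$ preserves the form of~\eqref{E:normal} and changes the sign of $r$.

Thus the pair $(C,Q)$ is unique up to projective transformation. As $\calF$ is the only component of $\calI(C)$ through $Q$, we have proved the following.

\begin{lemma}\label{L:unique}
Up to projective transformation, there is at most one pair $(C,\calF)$ in which $C$ is a skew curve of degree at least $5$ and $\calF$ is a component of $\calI(C)$ along which the points of contact move. In such a pair, $C$ has degree $5$ and $\calF$ is a curve.
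\end{lemma}

It remains to identify this pair with case (5) and to construct the other families.

\section{The five families}\label{S:examples}

We complete the proof of Theorem~\ref{T:main}. At the same time we show that every curve listed in Theorem~\ref{T:curves} has infinitely many inscribed quadrics.

\subsection*{Plane sections}
Suppose that the lines of $C$ are tangent to $Q$ at points of the plane $\lambda=0$. The quadrics $Q+t\lambda^2$ agree with $Q$ to first order along that plane. They are therefore tangent to every line of $C$, and all but finitely many are smooth. Any pencil of lines is such a curve $C$, and it gives an instance of case (1).

\subsection*{Tangent lines to a space curve}
A twisted cubic lies on a net of quadrics with smooth general member. An irreducible quartic intersection lies on a pencil with smooth general member, by Proposition~\ref{P:classical}(iii). These quadrics are tangent to the tangent lines of the curve. With duality, this gives case (2).

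\subsection*{Transversals to two lines}
Let $C$ be an irreducible curve of bidegree $(2,2)$ in a congruence $\G\cap\P(U)$ of rank $4$. For smooth $C$, the quadrics tangent to its lines were found by computer algebra in~\cite{MST}. The following argument for their existence also covers singular $C$.

By Proposition~\ref{P:classical}(iii), the pencil of quadrics in $\P(U)$ containing $C$ has two members $K_1,K_2$ of rank $3$. After scaling them, $\Omega|_U=K_1-K_2$. Write
\[
  K_1=a_1^2-a_0a_2,\qquad K_2=b_1^2-b_0b_2
\]
with linear forms $a_i,b_i$ on $U$. By~\eqref{E:split}, the equations $A_i=a_i$ and $B_i=b_i$ define an isometric embedding of $U$ in $\wedge^2\C^4$. By Witt's theorem it extends to an isometry of $\wedge^2\C^4$. Replacing $a_1$ by $-a_1$ if necessary, we may take its determinant to be $1$.

The corresponding projective transformation carries $C$ to a curve on which both terms of~\eqref{E:split} vanish. The lines of that curve are tangent to $X_0X_3-X_1X_2=0$. So $C$ has a smooth inscribed quadric $Q$.

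The orbit of $Q$ under the group of the congruence lies in $\calI(C)$, and it is infinite. Indeed, a smooth quadric fixed by this group is bilinear in $(X_0,X_1)$ and $(X_2,X_3)$. The transversals tangent to such a quadric form a curve of bidegree $(1,1)$, which cannot contain $C$.

When $C$ is smooth, it misses the vertices of $K_1$ and $K_2$. Then $u$ and $v$ have degree $2$. They are not related by a M\"obius transformation, since they come from projections with different centers. So $\gamma$ is a quartic, and Section~\ref{S:quartic} shows that we have an instance of case (3).

\subsection*{Paraboloids}
In case (4), the polynomials $\mu$ and $\nu$ have degrees at most $1$ and $2$. Put $w=(1-t\kappa)x-t\mu(b)$. On the line $y=b$, $z=2ax-a^2+b^2$, we have
\[
  w^2-t\nu(b)-(1-t\kappa)(z-y^2)\ =\ (w-a)^2-t\bigl(\kappa a^2+2a\mu(b)+\nu(b)\bigr).
\]
So every quadric of the family is tangent to every line of $C$. For $t=0$ the quadric is the smooth paraboloid $z=x^2+y^2$, which is tangent to these lines for all $(a,b)$. For small $t\neq0$ the quadric is smooth and is tangent to them only when $(a,b)$ lies on the conic. The family is therefore not constant. This is the curve in $\calI(C)$ needed in Section~\ref{S:quartic}. For a general conic the contact curve is a quartic, so this curve is a component of $\calI(C)$, and case (4) occurs.

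\subsection*{The exceptional family}
The lines in case (5) have Pl\"ucker coordinates
\[
  p\ =\ (p_{01},p_{02},p_{03},p_{12},p_{13},p_{23})\ =\ (-3,\ 6s,\ 4s^3,\ 3s^2,\ s^4,\ 2s^5).
\]
They form a rational normal quintic $C$. It is skew, because $\det(y,z,y',z')$ is a non-zero multiple of $\Omega(p')=48s^3$. Parameterize the line $\ell_s$ by
\[
   X\ =\ \bigl(4\eta-1,\ s(\eta-1),\ s^2(2\eta+1),\ s^4\bigr).
\]
Then
\[
   X_1^2+X_0X_2=9s^2\eta^2,\qquad X_2^2+X_0X_3=4s^4(\eta^2+2\eta).
\]
Hence the form $Q_t$ of case (5) restricts to
\begin{equation}\label{E:exceptional}
   Q_t(X)\ =\ 36\,s^2\,(s^2+t)\,(t\eta+s^2)^2 .
\end{equation}
So $Q_t$ is tangent to $\ell_s$ at $\eta=-s^2/t$, a point that moves with $t$. Moreover,
\begin{equation}\label{E:diagonal}
   Q_t\ =\ 4t^3X_1^2+9(tX_2+2X_3)^2+t^2X_0(4tX_2+9X_3).
\end{equation}
The four linear forms here are independent when $t\neq0$, so $Q_t$ is smooth. Its limits at $t=0$ and $t=\infty$ are singular.

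By Lemma~\ref{L:unique}, these quadrics form a component of $\calI(C)$, and every pair arising in Section~\ref{S:quintic} is projectively equivalent to this one. This completes the proof of Theorem~\ref{T:main}. \qed

\begin{rem}
Equation~\eqref{E:exceptional} displays the geometry found in Section~\ref{S:quartic}. The quadric $Q_t$ contains the two lines of $C$ with $s^2=-t$. They meet at the point $(3,0,-3t,t^2)$, which is the node of the contact curve.

By~\eqref{E:diagonal}, $Q_t$ has signature $(3,1)$ for $t>0$. Choose a plane at infinity that misses the real points of $Q_1$. The quadrics $Q_t$ with $t$ near $1$ are then ellipsoids in $\R^3$, all tangent to every real line of a quintic scroll.
\end{rem}

\section{Common tangents to many quadrics}\label{S:many}

\begin{proof}[Proof of Theorem~\ref{T:curves}]
Section~\ref{S:examples} shows that $\calI(C)$ is infinite in each of the cases (a)--(d).

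Conversely, if $\calI(C)$ is infinite, then it has a component of positive dimension, and Theorem~\ref{T:main} applies. Cases (1), (2), and (4) give (a), (b), and (d). In case (3), a congruence of rank $4$ gives (c). A congruence of rank $3$ consists of lines tangent to a smooth quadric along a line, and gives (a).

The quintic of case (5) also satisfies (a), by virtue of a quadric outside the exceptional family. On $\ell_s$ we have
\[
   X_1^2+X_2^2-3X_0X_3\ =\ s^2(4s^2+1)(\eta-1)^2 ,
\]
so its lines are tangent to this smooth quadric at points of the plane $X_1=0$.

For the last assertion, consider the map $Q\mapsto\wedge^2Q$ from smooth quadrics to $\P^{20}$. It is injective, since a smooth quadric is determined by its tangent lines. Its image $Y^\circ$ is an orbit of $PGL_4$, so it is open in its closure $Y$. The variety $Y$ has dimension $9$ and degree $92$. This is Schubert's number of quadrics tangent to nine general lines~\cite[\S22]{Schubert}; see also~\cite[\S3]{BFS}.

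Tangency to a line is a linear condition on $\wedge^2Q$. Hence $\calI(C)$ is identified with $Y^\circ\cap L$ for a linear space $L$. If this set is finite, its points are isolated in $Y\cap L$. A linear section of $Y$ has at most $\deg Y=92$ irreducible components, by the refined B\'ezout theorem~\cite[Example~12.3.1]{Fulton}.
\end{proof}

We can now describe the degenerate arrangements of many quadrics.

\begin{thm}\label{T:many}
Let $Q_1,\dots,Q_n$ be distinct smooth quadrics in $\P^3$, where $n\geq93$. They have infinitely many common tangent lines if and only if they are all inscribed in one curve of lines of type (a), (b), (c), or (d). Every irreducible curve of common tangents is of one of these types, and at most $32$ common tangents lie on no such curve.
\end{thm}

\begin{proof}
The common tangents form a closed subvariety $W$ of $\G$. An irreducible curve in $W$ has more than $92$ inscribed smooth quadrics, so it is of one of the four types by Theorem~\ref{T:curves}. Every point of $W$ that is not isolated lies on such a curve.

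The variety $W$ is the base locus on $\G$ of the linear system spanned by the quadrics $\wedge^2Q_i$. Four general members of this system meet $\G\setminus W$ in a finite set. So each isolated point of $W$ is isolated in the intersection of $\G$ with these four members. By the refined B\'ezout theorem there are at most $2^5=32$ such points.
\end{proof}

The theorem applies in particular to real ellipsoids, hyperboloids, and paraboloids in $\R^3$. If they have infinitely many real common tangents, then their complex common tangents contain a curve, and that curve is of one of the four types.

\end{document}
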